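\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition}{Definition}
\newtheorem*{lemmaA}{Lemma A1}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\dev}{\operatorname{dev}}
\numberwithin{equation}{section}

\title[Homogeneous models]{Homogeneous Models for Closed Locally Homogeneous Pseudo-Riemannian Manifolds}
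\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C30; Secondary 53C50, 17B56}
\keywords{Locally homogeneous pseudo-Riemannian manifold, non-closed isotropy, relative Lie algebra cohomology}

\begin{document}

\begin{abstract}
From dimension five on, a locally homogeneous metric need not be locally isometric to a homogeneous space. Completeness excludes this on closed Riemannian manifolds. We exclude it on closed pseudo-Riemannian manifolds of any dimension and signature, complete or not, if the center of the Killing algebra meets the derived algebra trivially, or if the Killing fields have completely reducible monodromy. In dimension at most six no hypothesis is needed. If the isotropy representation is completely reducible, we show that a non-closed isotropy subgroup on a closed manifold must have algebraic slope.
\end{abstract}

\maketitle

\section{Introduction}

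A pseudo-Riemannian manifold $M$ is {\it locally homogeneous} if any point can be carried to any other by a local isometry. The germs of Killing fields at a point then form a Lie algebra $\fg$, and those which vanish at the point form a subalgebra $\fh$. Let $G$ be the simply connected group with Lie algebra $\fg$. If the connected subgroup $H_G\subset G$ with Lie algebra $\fh$ is closed, then $M$ is locally isometric to the homogeneous space $G/H_G$, and the theory of $(G,X)$-structures can be applied to it. Finding this model is the first step in the study of a locally homogeneous space, as in the classification of closed locally homogeneous Lorentz three-manifolds by Dumitrescu and Zeghib \cite{DZ}.

Mostow \cite{Mo1} proved that $H_G$ is closed whenever $\dim M\le 4$. Kowalski \cite{Kow} found a five-dimensional Riemannian metric for which it is not. In his example $H_G$ winds around a torus in $SU(2)\times SU(2)$ with irrational slope. The phenomenon was studied further by Lastaria and Tricerri \cite{LT}, and in indefinite signature by Patrangenaru \cite{Pa}. It does not occur on a closed Riemannian manifold, since the universal cover is complete and therefore homogeneous by Singer's theorem \cite{Si}. Nor does it occur on a closed simply connected manifold, where the Killing fields are global and can be integrated \cite{Du}.

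The problem considered here is whether it can occur on a closed pseudo-Riemannian manifold. Singer's theorem gives no help, because closed locally homogeneous Lorentz manifolds can be geodesically incomplete already in dimension three (see \cite{DZ}). We know of no earlier general result above dimension four which covers incomplete metrics with non-compact isotropy on manifolds with infinite fundamental group. We answer the question in dimensions five and six, and in all dimensions under either of two hypotheses, one on $\fg$ and one on the monodromy. The answer is not complete, and section 8 describes the case which is left.

Our substitute for completeness is the fact that the volume form of a closed manifold is not exact. Kobayashi and Ono \cite{KO}, Benoist and Labourie \cite{BL}, and Morita \cite{Mor} combined this fact with relative Lie algebra cohomology to show that certain homogeneous spaces model no closed manifold. When $\fh$ acts completely reducibly and $\fg$ is unimodular, Poincar\'e duality gives an injection of $H^*(\fg,\fh)$ into the cohomology of the manifold. This duality can fail when the isotropy has a unipotent radical $U$, as it often does in indefinite signature. We use duality relative to a Levi factor instead, and then test cohomology classes on the product of $U$ with a compact subgroup of $G$.

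The results are stated in section 2. In section 3 we obtain the pair $(\fg,\fh)$ from the frame bundle, and in section 4 we express the closedness of $H_G$ as the rationality of a subspace. The obstruction given by the volume is derived in section 5 and is used in section 6 to prove the theorems. Section 7 contains two families of examples.

\section{The Main Results}

Throughout, $(M,\eta)$ is a smooth connected locally homogeneous pseudo-Riemannian manifold of dimension $n$ and signature $(p,q)$. We allow $M$ to carry finitely many further tensor fields. If it does, local isometries and Killing fields are required to preserve them. A manifold is {\it closed} if it is compact and has no boundary.

\begin{definition}
The manifold $(M,\eta)$ is regular if $H_G$ is closed in $G$.
\end{definition}

A regular manifold is locally isometric to $G/H_G$ with an invariant metric, and a finite cover of it has a $(G,G/H_G)$-structure (see section 3). We write $\fz$ for the center of $\fg$ and put
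$$
\fz_1=\fz\cap[\fg,\fg].
$$
Continuation of Killing fields along loops defines the {\it monodromy} representation of $\pi_1(M)$ on $\fg$.

\begin{theorem}\label{T1}
A closed locally homogeneous pseudo-Riemannian manifold is regular if
\begin{enumerate}
\item[{\rm i]}] $\fz_1=0$, or if
\item[{\rm ii]}] the monodromy representation is completely reducible.
\end{enumerate}
\end{theorem}

Nothing is assumed here about the isotropy. Condition i] says that the center of $\fg$ is a direct factor. It holds if $\fg$ is a reductive Lie algebra, and so for Kowalski's metric and its indefinite analogues. Condition ii] holds for every locally homogeneous metric on $M$ if, for example, $\pi_1(M)$ is isomorphic to a lattice in $SL(k,\R)$ with $k\ge3$ \cite{Ma}.

The next theorem shows that Mostow's bound improves on closed manifolds.

\begin{theorem}\label{T2}
Every closed locally homogeneous pseudo-Riemannian manifold of dimension at most six is regular.
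\end{theorem}

To state a result when $\fz_1\ne0$, we need a general version of the slope in Kowalski's example. Let $H\subset O(p,q)$ be the connected linear isotropy group, whose Lie algebra is $\fh$. Let $T\subset H$ be a maximal compact torus, $\ft$ its Lie algebra, and $\Lambda\subset\ft$ the kernel of $\exp:\ft\to T$. A subspace of $\ft$ is {\it defined over} a subfield $F\subset\R$ if it is spanned by $F$-linear combinations of elements of $\Lambda$. It is {\it rational} if it is defined over $\Q$. Put
\begin{equation}\label{t0}
\ft_0=\{X\in\ft \mid \exp(\R X)\ \text{is relatively compact in } G\}.
\end{equation}
We show in Lemma \ref{closed} that $\ft_0$ is a subspace, and that $M$ is regular exactly when $\ft_0$ is rational.

\begin{theorem}\label{T3}
Let $(M,\eta)$ be a closed locally homogeneous pseudo-Riemannian manifold for which $H$ acts completely reducibly on $\R^n$. Then $\ft_0$ is defined over the field of real algebraic numbers.
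\end{theorem}

\section{The Lie Algebra Pair and the Frame Bundle}

Since a model space is not yet available, we construct $(\fg,\fh)$ from the structure equations. The method is Cartan's \cite{Ca}, with the reduction of the frame bundle due to Singer \cite{Si}. We need it for pairs in which $\fh$ may have no invariant complement, as in Fels and Renner \cite[\S3]{FR}.

Let $\theta$ and $\omega$ be the canonical form and the Levi-Civita connection form on the orthonormal frame bundle $O(M)$. They satisfy
\begin{equation}\label{str}
d\theta=-\omega\wedge\theta,\qquad d\omega=\Omega-\omega\wedge\omega .
\end{equation}

\begin{lemma}\label{bundle}
The group $H$ is the identity component of a real algebraic subgroup of $O(p,q)$, and $\fg$ is isomorphic to an $H$-submodule of $\R^n\oplus\fo(p,q)$ with $\fg/\fh=\R^n$. There is a connected submanifold $P\subset O(M)$, which is a principal $H$-bundle over a finite cover $M'$ of $M$, such that $\vartheta=(\theta,\omega)$ restricts to a $\fg$-valued coframe on $P$ with
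\begin{equation}\label{MC}
d\vartheta+\tfrac12[\vartheta,\vartheta]=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal R_k$ be the equivariant function on $O(M)$ formed by the components of the $k$-th covariant derivatives of the curvature and of the given tensor fields. Fix a frame $u_0$, and let $P'$ be the set of frames at which $\mathcal R_k=\mathcal R_k(u_0)$ for every $k$. The common stabilizer $\hat H$ of the tensors $\mathcal R_k(u_0)$ is algebraic, and is already the stabilizer of finitely many of them. By local homogeneity $P'$ meets every fiber, so it is a principal $\hat H$-subbundle. Let $P$ be a component of $P'$.

On $P$ we have $0=d\mathcal R_k=\iota_\theta\mathcal R_{k+1}-\omega\cdot\mathcal R_k$. Hence $\vartheta$ takes its values in the $\hat H$-invariant subspace
$$
\fg'=\{(v,A)\in\R^n\oplus\fo(p,q)\mid \iota_v\mathcal R_{k+1}(u_0)=A\cdot\mathcal R_k(u_0)\ \text{for all } k\}.
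$$
The elements of $\fg'$ with $v=0$ form the Lie algebra of $\hat H$, so $\dim\fg'\le\dim P$. Since $\vartheta$ is injective on each tangent space, it is a coframe. The equations \eqref{str} have constant coefficients on $P$. They therefore take the form \eqref{MC} for a bracket on $\fg'$, and $d^2=0$ is the Jacobi identity. In this bracket $\ad(0,A)$ is the natural action of $A$.

Germs of Killing fields correspond to germs of vector fields on $P$ preserving $\vartheta$. By \eqref{MC} these form a Lie algebra isomorphic to $\fg'$. This identifies $\fg$ with $\fg'$ and $H$ with the identity component of $\hat H$. Finally $M'=P/H$ is a finite cover of $M$, because $\hat H$ has finitely many components.
\end{proof}

The group $H$ acts faithfully on $\fg/\fh$, so $\fh\cap\fz=0$, and we may regard $H$ as the closed subgroup $\Ad(H_G)$ of $GL(\fg)$. The manifold $M'$ is oriented, since $H$ is connected. From now on $\exp$ denotes the exponential map of $G$.

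By \eqref{MC} there are a local diffeomorphism $\dev:\tilde P\to G$ which pulls the Maurer--Cartan form back to $\vartheta$, and a homomorphism $\hol:\pi_1(P)\to G$ with $\dev(\gamma x)=\hol(\gamma)\dev(x)$. The monodromy of the Killing fields along the projection of a loop $\gamma$ is $\Ad(\hol(\gamma))$. If $H_G$ is closed, $\dev$ descends to the local isometries from $M'$ to $G/H_G$ mentioned in section 2.

Each $\lambda\in\Lambda$ generates a loop in a fiber of $P$, whose class in $\pi_1(P)$ we also denote by $\lambda$. Then
\begin{equation}\label{fiber}
\hol(\lambda)=\exp\lambda\in Z(G),
\end{equation}
where $Z(G)=\ker\Ad$ is the center of $G$.

\section{Non-Closed Isotropy Subgroups}

We use two theorems of Mostow \cite{Mo2}. First, a real algebraic group is the semi-direct product of a completely reducible algebraic subgroup and its unipotent radical. Second, a completely reducible group of automorphisms of a Lie algebra preserves a Levi subalgebra.

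The first theorem gives
$$
H=L\ltimes U,\qquad \fh=\fl\oplus\fu,
$$
where $U$ is unipotent and $L$ is connected and completely reducible on $\R^n$, hence also on $\fg$. We may assume $T\subset L$. The map $\Lambda=\pi_1(T)\to\pi_1(L)=\pi_1(H)$ is onto. The subspace $\ft\cap[\fl,\fl]$ is rational, because a connected semisimple linear group is closed.

The second theorem gives $\fg=\fs\oplus\fr$, where $\fr$ is the radical and $\fs$ is an $L$-invariant Levi subalgebra. For $X\in\fl$ write
$$
X=X_\fs+\zeta(X),\qquad X_\fs\in\fs,\quad \zeta(X)\in\fr .
$$
Then $[\zeta(X),\fs]\subset\fs\cap\fr=0$. It follows that $\zeta:\fl\to\fr$ is a homomorphism, and so $[\fl,\fl]\subset\fs$.

The image of $T$ in the adjoint group of $\fs$ lies in a maximal compact subgroup. Write the Lie algebra of this subgroup as $\fk\oplus\fc$, with $\fk$ semisimple and $\fc$ central, and let $K\subset G$ be the compact connected subgroup with Lie algebra $\fk$. The subspace
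$$
\ft_1=\{X\in\ft\mid X_\fs\in\fk\}
$$
is rational, since it is the Lie algebra of the preimage in $T$ of the compact group $\Ad(K)|_\fs$.

The following criterion is a form of the classical fact that the failure of a connected subgroup to be closed is detected in a torus (see \cite{Mo1}).

\begin{lemma}\label{closed}
We have $\ft_0=\ft\cap\fk=\ft_1\cap\ker\zeta$. The subgroup $H_G$ is closed if and only if $\ft_0$ is rational.
\end{lemma}

\begin{proof}
For $X\in\ft$ write $X_\fs=X_\fk+X_\fc$, so that
$$
\exp X=\exp X_\fk\,\exp X_\fc\,\exp\zeta(X).
$$
The group $G$ is the semi-direct product of the simply connected groups of $\fs$ and $\fr$. In the first of these, $\fk\oplus\fc$ generates a closed subgroup isomorphic to $K\times\fc$. In the second, all connected subgroups are closed and simply connected \cite{Ch}, so $\exp$ is proper on the abelian subalgebra $\zeta(\ft)$. Hence a subset of $\ft$ has relatively compact image in $G$ exactly when it is bounded modulo $\ft\cap\fk$. This proves the first statement.

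Suppose $\ft_0$ is rational. Then $\Lambda$ has discrete image in $\ft/\ft_0$, and $\exp(\Lambda\cap\ft_0)$ lies in the finite center of $K$. Therefore $\exp\Lambda$ is discrete. Let a sequence $h_i\in H_G$ converge in $G$. Then $\Ad(h_i)$ converges in $H$. The covering $\Ad:H_G\to H$ has kernel $\exp\Lambda$, so $h_i=z_ih_i'$, where $z_i\in\exp\Lambda$ and $h_i'$ converges in the Lie group $H_G$. The sequence $z_i$ converges in $G$ and is thus eventually constant. Hence the limit of $h_i$ lies in $H_G$.

Conversely, suppose $H_G$ is closed. The closure of $\exp\ft_0$ is then a compact torus in $H_G$ which $\Ad$ maps into $T$. Its Lie algebra lies in $\ft$, and so equals $\ft_0$ by \eqref{t0}. Thus $\ft_0$ is the Lie algebra of a compact subgroup of $T$.
\end{proof}

The next lemma will reduce Theorem \ref{T2} to Theorem \ref{T1}. It does not require $M$ to be closed.

\begin{lemma}\label{seven}
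If $M$ is not regular and $\fz_1\ne0$, and if there is a rational subspace $\ft'$ with $\ft_0\subset\ft'\subset\ft_1$ and $\zeta(\ft')\subset\fz$, then $n\ge7$.
\end{lemma}

\begin{proof}
Let $\fh_\fs$ be the projection of $\fh$ to $\fs$. As a $T$-module,
$$
\R^n\cong \fs/\fh_\fs\ \oplus\ \fr/(\fr\cap\fh).
$$

We first show that the non-trivial $T$-submodules of $\fs/\fh_\fs$ have total dimension at least four. If not, the elements of $\ft'$ acting trivially on $\fs/\fh_\fs$ form a rational subspace $\ft''$ of codimension at most one in $\ft'$. Let $Y\in\ft''$. Since $\ad Y_\fs$ is semisimple, the subalgebra $\fs'$ generated by $[Y_\fs,\fs]$ is an ideal of $\fs$. It contains $Y_\fs$ and lies in $\fh_\fs$. A semisimple ideal of $\fh_\fs$ lies in every Levi subalgebra of $\fh_\fs$, and $[\fl,\fl]$ is such a subalgebra. Hence $Y_\fs\in\fh$, and $\zeta(Y)\in\fh\cap\fz=0$. So $\ft''\subset\ft_0\subset\ft'$, and $\ft_0$ is one of these two rational subspaces. This contradicts Lemma \ref{closed}.

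Now let $0\ne Z\in\fz_1$. The subspace $F\subset\R^n$ fixed by $T$ is non-degenerate and contains the non-zero vector $Z+\fh$. If $T$ acts non-trivially on $\fr/(\fr\cap\fh)$, then $n\ge4+2+1$. We may therefore assume $[\ft,\fr]\subset\fh$, and it remains to show that $\dim F\ge3$.

We have $Z\in\fr\cap[\fg,\fg]=[\fs,\fr]+[\fr,\fr]$. Projection onto the $\fs$-invariant part of $\fr$ gives $Z\in[\fr,\fr]$. Write $\fr=\fr^T\oplus[\ft,\fr]$ and average over $T$. This gives
\begin{equation}\label{Zfix}
Z\in[\fg^T,\fg^T]+\fh .
\end{equation}
Suppose $\dim F\le2$. A skew endomorphism of $F$ which kills a non-zero vector is then zero, so $[\fh^T,\fg^T]\subset\fh$. Also $\fg^T$ is spanned by $\fh^T$, $Z$ and at most one more vector. Hence $[\fg^T,\fg^T]\subset\fh$, and \eqref{Zfix} gives $Z\in\fh$, which is false.
\end{proof}

\section{The Volume Obstruction}

For a finite-dimensional $G$-module $F$, let
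$$
C^j(F)=\operatorname{Hom}_\fl\big(\textstyle\bigwedge^j(\fg/\fl),F\big)
$$
be the complex of cochains of $\fg$ relative to $\fl$. Put $m=\dim\fu$ and $N=n+m=\dim\fg/\fl$, and let $\Delta$ be the top exterior power of the adjoint representation. By Lemma A1 we may identify $C^N(\Delta)$ with $\R$, and when $F$ is completely reducible under $L$ the wedge product
\begin{equation}\label{pair}
C^j(F^*)\times C^{N-j}(F\otimes\Delta)\to\R
\end{equation}
is a perfect pairing in which the two differentials are transposes of each other up to sign.

A $G$-module on which $Z(G)$ acts trivially is a module for $\Ad(G)$, and so for $H$. We let $\pi_1(P)$ act on it through $\hol$. All three theorems depend on the following lemma.

\begin{lemma}\label{key}
Suppose $M$ is closed. Let $E$ be a finite-dimensional real $G$-module on which $Z(G)$ acts trivially and $L$ acts completely reducibly, and let $Z\in E$ be a $G$-invariant vector with $Z\notin\fu E$. Let $\chi\in\ft^*$ vanish on $\ft\cap[\fl,\fl]$. If there is a $1$-cocycle $\tau:\pi_1(P)\to E$ with
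$$
\tau(\lambda)=\chi(\lambda)Z\qquad\text{for all }\lambda\in\Lambda,
$$
then $\chi$ vanishes on $\ft_0$.
\end{lemma}

\begin{proof}
Extend $\chi$ to a linear form on $\fl$ vanishing on $[\fl,\fl]$, and then by zero on an $L$-invariant complement of $\fl$ in $\fg$. The extension is $L$-invariant, so $c=d\chi$ is a cocycle in $C^2(\R)$.

\smallskip\noindent{\bf Step 1:} {\it The form $c\otimes Z$ is exact on $Q=P/L$.}
By \eqref{MC}, the connection $d+\vartheta$ on $P\times E$ is flat. It descends to a flat bundle $\mathcal E=P\times_LE$ over $Q$, whose pullback to $P$ has monodromy $\hol$. Substitution of $\vartheta$ into a cochain defines a chain map from $C^*(E)$ to the $\mathcal E$-valued forms on $Q$, and the same holds for $E^*$ and $\R$.

The Leray spectral sequence of $P\to Q$ gives the exact sequence
$$
H^1(P;\mathcal E)\longrightarrow H^0\big(Q;H^1(L)\otimes\mathcal E\big)\longrightarrow H^2(Q;\mathcal E),
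$$
in which the second map is the transgression. The form $\chi(\vartheta)\otimes Z$ is closed on the fibers, and its differential is the pullback of $c(\vartheta)\otimes Z$. Its class on the fibers therefore transgresses to the class of $c(\vartheta)\otimes Z$. Its period on the loop $\lambda$ is $\chi(\lambda)Z$, and these loops generate $\pi_1(L)$. So its class on the fibers is the restriction of $[\tau]\in H^1(P;\mathcal E)$, and the transgression is zero.

\smallskip\noindent{\bf Step 2:} {\it Integration over $M'$ defines a cocycle $a$ which is non-zero on $\fu$.}
The bundle $Q\to M'$ has the contractible fiber $H/L$, so it has a smooth section $\sigma$. By \eqref{pair} there is a unique $a\in C^m(\Delta)$ such that
\begin{equation}\label{defa}
\alpha\wedge a=\int_{M'}\sigma^*\alpha(\vartheta)\qquad\text{for all }\alpha\in C^n(\R).
\end{equation}
By Stokes' theorem $a$ pairs to zero with every coboundary, so $da=0$.

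Take for $\alpha$ the volume element of $\fg/\fh$. The right side of \eqref{defa} is then the volume of $M'$, so $\alpha\wedge a\neq0$. Since the kernel of $\alpha$ in $\fg/\fl$ is $\fu$, the restriction
$$
\nu=a|_\fu
$$
is a non-zero form of top degree on $\fu$.

Next take $\alpha=\langle\xi,Z\rangle\wedge c$, where $\xi\in C^{n-2}(E^*)$ is any cocycle. By Step 1 the form $\alpha(\vartheta)$ is exact, so \eqref{defa} vanishes. Thus $c\wedge a\otimes Z$ pairs to zero with every cocycle, and
\begin{equation}\label{exact}
c\wedge a\otimes Z=db\qquad\text{for some }b\in C^{m+1}(E\otimes\Delta).
\end{equation}

\smallskip\noindent{\bf Step 3:} {\it Equation \eqref{exact} is transferred to $U\times K$.}
Fix $X\in\ft_0=\ft\cap\fk$. The group $U$ is simply connected, so the inclusion $\fu\subset\fg$ integrates to a homomorphism $U\to G$. Let
$$
\mu:U\times K\to G,\qquad \mu(u,k)=uk .
$$
For a $U$-module $F$, let $\mathcal C^*(F)$ be the complex of $F$-valued forms $\phi$ on $U\times K$ which are equivariant under left translation by $U$ and satisfy $\iota_X\phi=\iota_Xd\phi=0$. Here $X$ is viewed as a left-invariant vector field on $K$.

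If $F$ is a $G$-module, a cochain $\alpha$ of $\fg$ with values in $F$ defines the form $g\cdot\alpha(g^{-1}dg)$ on $G$. Write $\alpha^\sharp$ for its pullback by $\mu$. Then $d\alpha^\sharp=(d\alpha)^\sharp$. Since $X\in\fl$, we have $\alpha^\sharp\in\mathcal C^*(F)$ whenever $\alpha\in C^*(F)$. The group $U$ acts trivially on $\Delta$, which we now identify with $\R$.

The form $\chi^\sharp$ is the sum of
$$
\beta=\chi\big(\Ad(k^{-1})\,u^{-1}du\big)\qquad\text{and}\qquad \chi_K=\chi(k^{-1}dk).
$$
Because $\chi$ is invariant under $\Ad(\exp\R X)$, the form $\beta$ belongs to $\mathcal C^1(\R)$. Hence \eqref{exact} shows that
$$
d\chi_K\wedge a^\sharp\otimes Z=d\big(b^\sharp-\beta\wedge a^\sharp\otimes Z\big)
$$
is a coboundary in $\mathcal C^*(E)$.

Average this equation over the left translations of the factor $K$, with $K$ acting trivially on the values. Averaging is a chain map from $\mathcal C^*(E)$ onto the subcomplex of $K$-invariant forms, which is the tensor product of Lie algebra complexes
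\begin{equation}\label{tensor}
C^*(\fu;E)\otimes C^*(\fk,\R X).
\end{equation}
The form $d\chi_K$ is already invariant. So if $\bar a$ is the average of $a^\sharp$, then $d\chi_K\wedge\bar a\otimes Z$ is a coboundary in \eqref{tensor}.

\smallskip\noindent{\bf Step 4:} {\it The K\"unneth formula gives $\chi(X)=0$.}
The part of $a^\sharp$ of bidegree $(m,0)$ is $f\nu$, where $f$ is a function on $K$ with $f(e)=1$. Since $\fu$ is nilpotent, every invariant $(m-1)$-form on $U$ is closed. The part of the equation $da^\sharp=0$ of bidegree $(m,1)$ is therefore $df\wedge\nu=0$, and $f=1$. Thus the component of $[\bar a]$ in $H^m(\fu)\otimes H^0(\fk,\R X)$ is $[\nu]\otimes 1$.

It follows that the component of $[d\chi_K\wedge\bar a\otimes Z]$ in $H^m(\fu;E)\otimes H^2(\fk,\R X)$ is
$$
[\nu\otimes Z]\otimes[d\chi_K].
$$
By Step 3 this is zero. Under the isomorphism $H^m(\fu;E)\cong E/\fu E$ the first factor is the class of $Z$, which is not zero. Hence $d\chi_K=d\varphi$ for some $\varphi\in\fk^*$ with $\varphi(X)=0$. Since $\fk=[\fk,\fk]$, we get $\chi|_\fk=\varphi$, and so $\chi(X)=0$.
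\end{proof}

\section{Global Results}

In this section $M$ is closed. We identify $\ft^*$ with $\operatorname{Hom}(\Lambda,\R)$. Let $W\subset\ft^*$ be the space of forms which vanish on $\ft\cap[\fl,\fl]$ and which extend to homomorphisms $\pi_1(P)\to\R$. Put
$$
\ft_2=\{X\in\ft_1\mid \chi(X)=0\ \text{for all }\chi\in W\}.
$$

\begin{lemma}\label{t2}
The subspace $\ft_2$ is rational, $\zeta(\ft_2)\subset\fz_1$, and $\ft_0=\ft_2\cap\ker\zeta$.
\end{lemma}

\begin{proof}
A form on $\Lambda$ extends to $\pi_1(P)$ exactly when it vanishes on the kernel of $\Lambda\to H_1(P;\Q)$. The common kernel of $W$ is therefore spanned by this subgroup together with $\Lambda\cap[\fl,\fl]$. So it is rational, and so is its intersection $\ft_2$ with $\ft_1$.

Lemma \ref{key} with $E=\R$ and $Z=1$ shows that $W$ vanishes on $\ft_0$. Hence $\ft_0\subset\ft_2$, and $\ft_0=\ft_2\cap\ker\zeta$ by Lemma \ref{closed}.

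A linear form on $\fg$ which vanishes on $[\fg,\fg]$ integrates to a homomorphism $G\to\R$. By composing this with $\hol$ and using \eqref{fiber}, we see that its restriction to $\ft$ belongs to $W$. Thus $\ft_2\subset[\fg,\fg]$. For $X\in\ft_2$ we obtain $\zeta(X)\in\fr\cap[\fg,\fg]$, and the elements of this ideal act nilpotently in every finite-dimensional representation. But $\ad\zeta(X)=\ad X-\ad X_\fs$ is a difference of commuting semisimple operators. So it is zero, and $\zeta(X)\in\fz_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} {\rm i]}]
If $\fz_1=0$, Lemma \ref{t2} gives $\ft_0=\ft_2$. This is rational, so $M$ is regular by Lemma \ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $M$ is not regular, then $\fz_1\neq0$ by what was just proved. Lemma \ref{seven} applies with $\ft'=\ft_2$ and gives $n\ge7$.
\end{proof}

For the remaining statements we need to recover $\zeta$ from a matrix representation of the holonomy. The facts about algebraic groups used below can be found in \cite{Bo}. Let $\mathbf A$ be the Zariski closure of $\Ad(G)$ in $GL(\fg)$.

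\begin{lemma}\label{rep}
Let $\psi$ be a non-zero linear form on $\fz_1$. There are an algebraic group $\mathbf G'\subset GL_j$ over $\R$, a homomorphism $\rho:G\to\mathbf G'(\R)$, a non-zero nilpotent integer matrix $Z$, and a form $\chi_\psi\in\ft^*$ with the following properties.
\begin{enumerate}
\item[{\rm 1]}] The group $\{e^{xZ}\}$ is central in $\mathbf G'$, the quotient is $\mathbf A$, and $\rho$ projects to $\Ad$.
\item[{\rm 2]}] $\rho(\exp\lambda)=e^{\chi_\psi(\lambda)Z}$ for all $\lambda\in\Lambda$.
\item[{\rm 3]}] $\chi_\psi=0$ on $\ft\cap[\fl,\fl]$, and $\chi_\psi=\psi\circ\zeta$ on $\ft_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Ado's theorem $\fg$ has a faithful representation. Integrate it to $G$, and let $\mathbf G$ be the Zariski closure of the image. This group normalizes $\fg$, and the kernel of its action on $\fg$ is its center $\mathbf C$. Hence $\mathbf G/\mathbf C=\mathbf A$. Write $\mathbf C=\mathbf C_s\times\mathbf C_u$ as the product of its semisimple and unipotent parts. The group $\mathbf C_u$ is a vector group, and its Lie algebra contains $\fz_1$, since the elements of $\fz_1$ are central and act nilpotently.

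Extend $\psi$ to a linear form on $\mathbf C_u$, and let $\mathbf G'=\mathbf G/(\mathbf C_s\times\ker\psi)$. Embed $\mathbf G'$ in some $GL_j$ over $\R$, and let $\rho$ be the resulting representation of $G$. The image of $\mathbf C$ is a group $\{e^{xZ}\}$ with $Z$ nilpotent, and we scale $Z$ so that $\rho(\exp Y)=e^{\psi(Y)Z}$ for $Y\in\fz_1$. After a change of basis $Z$ is in Jordan form. This proves 1]. Since $\exp\Lambda\subset Z(G)$, the equation in 2] defines a homomorphism $\chi_\psi:\Lambda\to\R$.

If $\lambda\in\Lambda\cap[\fl,\fl]$, then $\lambda$ is a semisimple element of a semisimple Lie algebra. So $\rho(\exp\lambda)$ is both semisimple and unipotent, and $\chi_\psi(\lambda)=0$. If $\lambda\in\Lambda\cap\ft_2$, then $\exp\lambda=\exp\lambda_\fs\,\exp\zeta(\lambda)$ with $\zeta(\lambda)\in\fz_1$. The factor $\exp\lambda_\fs$ lies in the finite group $K\cap Z(G)$, and $\rho(Z(G))$ has no torsion. Hence $\chi_\psi(\lambda)=\psi(\zeta(\lambda))$. Both subspaces in 3] are rational, so 3] follows.
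\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} {\rm ii]}]
The group $\Ad(\hol(\pi_1(P)))$ has finite index in the monodromy group, so its Zariski closure $\mathbf B\subset\mathbf A$ has trivial unipotent radical. Let $\psi$ be as in Lemma \ref{rep}. The preimage of $\mathbf B$ in $\mathbf G'$ has the central group $\{e^{xZ}\}$ as its unipotent radical. By Mostow's theorem it is a direct product $\mathbf B\times\{e^{xZ}\}$.

Projecting $\rho\circ\hol$ to the second factor gives a homomorphism $\pi_1(P)\to\R$ which extends $\chi_\psi$. Hence $\chi_\psi\in W$, and so $\psi\circ\zeta=0$ on $\ft_2$. This holds for every $\psi$, and Lemma \ref{t2} gives $\ft_0=\ft_2$. Therefore $M$ is regular.
\end{proof}

In the last proof we obtain a cocycle by applying a derivation of the field $\R$ to the entries of the holonomy. This is a familiar device in the theory of abstract homomorphisms of algebraic groups (see \cite{BT}).

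\begin{proof}[Proof of Theorem \ref{T3}]
The hypothesis implies $U=1$ and $H=L$. Let $\psi$ be as in Lemma \ref{rep}, and let $E$ be the space of real $j\times j$ matrices which commute with $Z$. Conjugation makes $E$ an algebraic representation of $\mathbf A$ in which $Z$ is a non-zero invariant vector. Since $L$ is completely reducible on $\fg$, its Zariski closure in $\mathbf A$ is reductive, and so $L$ is completely reducible on $E$. Thus $E$ and $Z$ satisfy the hypotheses of Lemma \ref{key}.

Let $\delta:\R\to\R$ be any derivation of the field $\R$, and apply it to matrices entry by entry. Write $A_\gamma=\rho(\hol(\gamma))$ and define
$$
\tau(\gamma)=\delta(A_\gamma)A_\gamma^{-1},\qquad\gamma\in\pi_1(P).
$$
Since $A_\gamma$ commutes with $Z$ and $\delta(Z)=0$, we have $\tau(\gamma)\in E$. The Leibniz rule gives $\tau(\gamma\gamma')=\tau(\gamma)+A_\gamma\tau(\gamma')A_\gamma^{-1}$, so $\tau$ is a cocycle. The entries of $e^{xZ}$ are polynomials in $x$ with rational coefficients, and therefore
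$$
\tau(\lambda)=\delta(\chi_\psi(\lambda))\,Z,\qquad\lambda\in\Lambda .
$$
The element $\delta\circ\chi_\psi$ of $\operatorname{Hom}(\Lambda,\R)=\ft^*$ vanishes on $\Lambda\cap[\fl,\fl]$, and hence on $\ft\cap[\fl,\fl]$. By Lemma \ref{key} it vanishes on $\ft_0$.

Use a basis of $\Lambda\cap\ft_2$ to identify $\ft_2^*$ with a space of row vectors, and let $V\subset\ft_2^*$ be the annihilator of $\ft_0$. By Lemmas \ref{t2} and \ref{rep}, every non-zero element of $V$ is the restriction of some $\chi_\psi$. We have thus shown that $V$ is preserved when $\delta$ is applied to the coordinates.

Take the basis of $V$ in reduced row echelon form. If $v$ is one of its rows, then $\delta(v)$ lies in $V$ and vanishes in every pivot position, so $\delta(v)=0$. A transcendental real number belongs to a transcendence basis of $\R$ over $\Q$, and so some derivation does not vanish on it. Hence the entries of $v$ are algebraic. It follows that $V$ and $\ft_0$ are defined over the real algebraic numbers.
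\end{proof}

\section{Two Families of Examples}

We apply the theorems to analogues of Kowalski's metric with non-compact isotropy. Let
$$
B=SU(2,2)/S\big(U(1)\times U(1,2)\big),
$$
with an invariant pseudo-K\"ahler metric. On $B\times B$ let $\eta_1,\eta_2$ and $\Phi_1,\Phi_2$ be the metrics and the K\"ahler forms of the two factors. Let $\alpha\in\R$, and let $\phi$ be a one-form on a contractible open set $D\subset B\times B$ with $d\phi=\Phi_1+\alpha\Phi_2$.

\smallskip
The first family is defined on $D\times\R$ by
\begin{equation}\label{ex1}
\eta=\eta_1+\eta_2+\kappa^2,\qquad \kappa=dz+\phi ,
\end{equation}
and we include $\eta_i$, $\Phi_i$ and $\kappa$ as tensor fields. Every Killing field projects to $\mathfrak{su}(2,2)\oplus\mathfrak{su}(2,2)$. Every element of this algebra preserves $d\phi$ and so has a lift, which is unique up to a multiple of $\partial_z$. Thus
$$
\fg=\mathfrak{su}(2,2)\oplus\mathfrak{su}(2,2)\oplus\R\,\partial_z .
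$$

On the Levi subalgebra, $X\mapsto\kappa(X)$ is up to sign the moment map of $\Phi_1+\alpha\Phi_2$. Evaluating it at the base point shows that $\zeta$ is a non-zero multiple of $(\chi_1+\alpha\chi_2)\,\partial_z$, where $\chi_i$ is the weight of the factor $U(1)$ in the $i$-th isotropy group. The forms $\chi_1,\chi_2$ are rational on $\Lambda$. They are independent on $\ft_1$, because each is non-zero on the Cartan subalgebra of one of the four summands $\mathfrak{su}(2)$ of $\fk$. Therefore
$$
\ft_0=\ft_1\cap\ker(\chi_1+\alpha\chi_2)
$$
is defined over a field $F$ exactly when $\alpha\in F$.

By Theorem \ref{T1}, no closed manifold is locally isomorphic to \eqref{ex1} if $\alpha$ is irrational. If $\alpha$ is rational, such a manifold exists. Indeed $Sp(1,1)$ acts transitively on $B$ with compact stabilizer, so its torsion-free uniform lattices give closed quotients $B'$ of $B$ \cite{Ku}. On $B'\times B'$ the form $\Phi_1+\alpha\Phi_2$ is a real multiple of an integral form. It is then the curvature of a connection $\kappa$ on a principal $\R/\ell\mathbb Z$-bundle for some $\ell>0$, and the total space is the required manifold.

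\smallskip
The second family is defined on $D\times\R^3$ by
\begin{equation}\label{ex2}
\eta=\eta_1+\eta_2+dx^2+dy^2+\kappa^2,\qquad \kappa=dz+\phi+x\,dy ,
\end{equation}
with $dx$ and $dy$ added to the tensor fields. The summand $\R\,\partial_z$ of $\fg$ is now replaced by the three-dimensional Heisenberg algebra, so $\fz_1=\R\,\partial_z$. The group $H$ and the subspace $\ft_0$ are unchanged, and $H$ acts completely reducibly. By Theorem \ref{T3}, no closed manifold is locally isomorphic to \eqref{ex2} if $\alpha$ is transcendental.

\section{Concluding remarks}

We have not proved that every closed locally homogeneous pseudo-Riemannian manifold is regular. A counterexample would have dimension at least seven, a non-zero central Killing field in $[\fg,\fg]$, and a monodromy representation which is not completely reducible. In addition, either its isotropy would have a non-trivial unipotent radical, or its subspace $\ft_0$ would be irrational but defined over a number field. A concrete undecided case is \eqref{ex2} with $\alpha=\sqrt2$.

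\section*{Appendix A. Duality for Relative Cochains}

We verify the form of Poincar\'e duality used in section 5. For unimodular algebras it goes back to Koszul \cite{Kos}, and the twist by $\Delta$ appears in \cite{Ha}.

\begin{lemmaA}
The space $C^N(\Delta)$ is one-dimensional, and $d$ vanishes on $C^{N-1}(\Delta)$. If $F$ is completely reducible under $L$, the pairing \eqref{pair} is perfect, and $d\alpha\wedge\beta=\pm\,\alpha\wedge d\beta$ for $\alpha\in C^{j-1}(F^*)$ and $\beta\in C^{N-j}(F\otimes\Delta)$.
\end{lemmaA}

\begin{proof}
The algebra $\fl$ is reductive and hence unimodular. It therefore acts by the same character on $\bigwedge^N(\fg/\fl)$ and on $\Delta$, so $C^N(\Delta)$ is one-dimensional.

Let $\fm$ be an $L$-invariant complement of $\fl$ in $\fg$, and let $\epsilon$ be the pullback of a volume element of $\fl$ by the projection along $\fm$. Since $[\fl,\fm]\subset\fm$, the form $d\epsilon$ vanishes on a basis of $\fl$ together with one vector of $\fm$. Hence $\alpha\wedge d\epsilon=0$ for $\alpha\in C^{N-1}(\Delta)$, and
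$$
d\alpha\wedge\epsilon=d(\alpha\wedge\epsilon).
$$
A non-zero $\Delta$-valued form $\varpi$ of top degree on $\fg$ is $\fg$-invariant, so $d\,\iota_Y\varpi=0$ for all $Y\in\fg$. Every $\Delta$-valued form of degree $\dim\fg-1$ is of the type $\iota_Y\varpi$. Thus $d\alpha\wedge\epsilon=0$, and $d\alpha=0$.

The $L$-modules $\bigwedge^j(\fg/\fl)^*\otimes F^*$ and $\bigwedge^{N-j}(\fg/\fl)^*\otimes F\otimes\Delta$ are dual to each other under the wedge product. They are completely reducible, so their subspaces of invariants are also dual. The last identity follows from the Leibniz rule and the vanishing of $d$ on $C^{N-1}(\Delta)$.
\end{proof}

\end{document}
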